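# Hidden Long-Range Order of One-Dimensional Soft Bosons in the Continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of bosons on a ring with the soft-shoulder repulsion $U/(1+r^6)$ of dressed Rydberg gases. Monte Carlo simulations have found liquids of 2- and 3-particle clusters in this model, and a nonlocal pseudo-spin order for dimers. We prove that such order exists for every cluster size $n\ge2$, at strong coupling, in an interval of densities and uniformly in the system size. The $\mathbb Z_n$ string correlator stays within $e^{-c\sqrt U}$ of unity at all distances. Single particles have a gap of order $U$, the one-body density matrix decays exponentially, and the spectrum is gapless at momentum $2k_F/n$. The proof uses the microscopic Hamiltonian, without bosonization or a harmonic approximation. It concerns the ordered phase and does not reach the critical point.

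---

Quantum fluctuations melt crystals in one dimension, and a continuum Bose gas is normally a Luttinger liquid (LL) [1]. Soft-core repulsions, such as those of dressed Rydberg atoms [2], offer another possibility, because they group particles into clusters [3]. Cluster Luttinger liquids (CLL) were proposed on a lattice [4]. Rossotti *et al.* [5] found one in continuum simulations of up to 200 bosons, at a density commensurate with dimers. They introduced a string pseudo-spin, observed its ferromagnetic order beyond an Ising-like transition, and left other densities and larger clusters open. Later work treated the high-density limit variationally [6] and string variables in the classical fluid [7]. Recently, Yu and Sanchez-Palencia [8] mapped numerically lobes of 2- and 3-particle clusters that extend away from commensurability. For paired fermionic liquids, bosonization and numerics indicate a parity gap and short-ranged one-body correlations [9]. To our knowledge, none of these properties has been proved for soft bosons in the thermodynamic limit.

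In this Letter we prove them for the model of Refs. [5,8], and for all cluster sizes. In units of the core radius, with $\hbar=m=1$, the Hamiltonian of $N$ bosons on a ring of length $L$ is

$$H=-\frac12\sum_i\partial_i^2+U\sum_{i<j}\sum_{l\in\mathbb Z}v(x_i-x_j+lL),\qquad v(x)=\frac1{1+x^6}.\tag{1}$$

We write $\rho=N/L$ and $k_F=\pi\rho$. Let $E_0(N)$ be the ground-state energy at fixed $L$, and $g_1(x)=\langle\hat\psi^\dagger(x)\hat\psi(0)\rangle$ the one-body density matrix.

To define the order parameter, sort the particles by position, $X_k\le X_{k+1}$ with $X_{k+N}=X_k+L$, and call $r_k=X_{k+1}-X_k$ the gaps. Divide the gaps into consecutive groups of $n$. Let $s_i\in\mathbb Z_n$ be the label, modulo $n$, of the longest gap in group $i$. The string correlator is

$$g_\sigma(d)=\frac nN\sum_{i=1}^{N/n}\Big\langle\cos\frac{2\pi(s_i-s_{i+d})}{n}\Big\rangle .\tag{2}$$

For $n=2$ this is the pseudo-spin correlator of Ref. [5]. The length $b\simeq1.41$ below is the classical cluster spacing, defined in the Supplemental Material (SM).

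**Theorem.** *For every $n\ge2$ there are positive constants $\epsilon_0,U_0,L_0,c,C$, depending only on $n$, with the following property. Let $U\ge U_0$ and $L\ge L_0$, and let $N$ be a multiple of $n$ with $|\rho b/n-1|\le\epsilon_0$. Then:*

*(i) $g_\sigma(d)\ge1-e^{-c\sqrt U}$ for every $d$.*

*(ii) $E_0(N+j)+E_0(N-j)-2E_0(N)\ge cU$ for $1\le j\le n-1$.*

*(iii) $0<g_1(x)\le e^{-c\sqrt U x}$ for $30b\le x\le L/2$.*

*(iv) Some eigenstate of total momentum $2k_F/n$ has energy at most $E_0(N)+C/L$.*

We outline the argument and discuss the results here. The full proof is in the SM.

*Cluster crystal—* We split $v$ into a positive-definite part and a nonnegative part that vanishes on $b\mathbb Z$. This is the linear programming method [10], with band-limited Hermite interpolation [11]. Sütő proved classical clustering for a different class of potentials [12]. The splitting bounds the potential energy from below by a local density that vanishes only on crystals with $n$ particles per site.

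*Cost of defects—* These crystals form a continuous family and carry gapless phonons. Expansions about gapped classical states [13] therefore do not apply, and we have no spatial reflection positivity for chessboard estimates [14]. A recent Peierls argument for gapless magnets [15] needs an energy barrier that grows with the system size, which is absent in one dimension.

Our central step is the operator inequality

$$H-E_0(N)\ \ge\ \lambda U\sum_{x\in S}\Big(\varphi_x-\frac18\Big),\tag{3}$$

valid for *every* set $S$ of cells, with $\lambda>0$ depending only on $n$. Here $0\le\varphi_x\le1$, and $\varphi_x=1$ if there is a defect near cell $x$. No extensive zero-point energy appears in Eq. (3). To prove it, we reward defects in $S$ and show that the resulting ground state still has small energy density everywhere. Otherwise we could lower its energy by replacing a segment with a weakly strained crystal. This step follows the idea of screening proofs of local laws for Coulomb gases [16].

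*String order—* In imaginary time, Eq. (3) makes any prescribed set of space-time defects exponentially unlikely. In a region without defects, phonons can displace the clusters arbitrarily far, but they cannot change which labels share a cluster. A Peierls argument then gives (i). The density need not equal $n/b$, since the lattice of clusters absorbs a small mismatch by uniform strain.

*Gap, coherence and soft mode—* If $n$ does not divide $N$, a defect must be present at all times, which leads to (ii). Moving one particle over a distance $x$ shifts all the labels in between, which leads to (iii). In an ordinary LL, the difference in (ii) vanishes as $1/L$ and $g_1$ decays algebraically [1], so that description is excluded. The asymptotic form of $g_1$ in the cluster lobes was out of reach of the fits in Ref. [8]; at strong coupling, (iii) shows that it is no power law. Finally, the string order permits a Lieb–Schultz–Mattis twist [17] that is $n$ times weaker than usual. This gives (iv), which for dimers is the soft mode at $k_F$ seen in Ref. [5].

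The theorem establishes an infinite sequence of ordered cluster liquids, one for each $n$. We have not evaluated $U_0$ or $\epsilon_0$. The dimer interval is centered at $2/b\simeq1.42$, and we do not claim that it contains the value $\rho=1.37$ simulated in Ref. [5]. We also do not prove the absence of order at small $U$, the Ising character of the transition, or the Luttinger form of the gapless sector. These remain open.

---

# Supplemental Material

We derive the classical bounds, the replacement estimate, the operator inequality and the Peierls estimate, and then extract the four statements of the theorem. The constants $c,C>0$ depend only on $n$ and may change from line to line.

## Decomposition of the potential

Let $\zeta$ run over $1,e^{i\pi/3},e^{-i\pi/3}$. The Fourier transform of $v$ [5] can be written $\tilde v(k)=\frac\pi3\sum_\zeta\zeta e^{-\zeta|k|}$. For $q>0$ define

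$$c_j=\sum_\zeta\frac{\zeta^{j+1}}{4\sinh^2(\zeta q/2)},\qquad \gamma=\frac1{4\sinh^2(q/2)}.$$

Then $c_{j+6}=c_j$ and $c_1+c_3+c_5=3\gamma$. With $y=\sqrt3q/2-\pi$,

$$c_1=\gamma+\frac{1+\cosh\frac q2\cos y-\sqrt3\sinh\frac q2\sin y}{2(\cosh\frac q2+\cos y)^2},\qquad c_5=\gamma-\frac{1+\cosh\frac q2\cos y}{(\cosh\frac q2+\cos y)^2}.$$

At $y=\pi/6$ the numerator in $c_1$ is $1+\frac{\sqrt3}2e^{-q/2}$, so $c_1>0$. At $y=\pi/4$ we have $4.7<\sinh\frac q2<\cosh\frac q2<4.9$, so $c_1<0.012-0.020<0$. We fix a zero $q$ of $c_1$ between these points and set $b=2\pi/q$. Then $q^2<21$; evaluating $c_1$ at $4.4$ and $4.5$ gives $q\simeq4.46$.

Since $\cosh\frac q2>5/3$, we have $c_5\le\gamma-(\cosh\frac q2+1)^{-2}<0$. Hence $c_3>-c_5>0$.

**Lemma 1.** *Write $v=f+w$ with*

$$w(x)=\frac{P(x)\sin^2(qx/2)}{1+x^6},\qquad P(x)=\tfrac43(c_3x^2-c_5).$$

*Then $w(x)\ge c\sin^2(qx/2)/(1+x^4)$. The transform $\tilde f$ vanishes outside $[-q,q]$ and satisfies $\tilde f(k)\ge c(q-|k|)^3$ inside.*

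*Proof.* The bound on $w$ follows from the signs of $c_3$ and $c_5$. The numbers $\zeta^2$ are the cube roots of unity and $c_1=0$, so

$$P(i\zeta)=-\tfrac43(c_5+c_3\zeta^2+c_1\zeta^4)=-1/\sinh^2(\zeta q/2).$$

Thus $1-P(x)\sin^2(qx/2)$ vanishes at the six poles $\pm i\zeta$ of $v$. So $f$ is entire of exponential type $q$, and the Paley–Wiener theorem gives the support of $\tilde f$.

Both $w$ and $w'$ vanish on $b\mathbb Z$, so Poisson summation gives $\sum_l(l+1)\tilde w(k+lq)=0$. For $0<k<q$ it follows that $\tilde f(k)=\sum_{l\in\mathbb Z}(l+1)\tilde v(k+lq)$. Summing the series, with $t=q-k$,

$$\tilde f(q-t)=\frac{2\pi}3\sum_\zeta\frac{\zeta\sinh\zeta t}{4\sinh^2(\zeta q/2)}=\frac{2\pi}3\sum_{j=3,9,15,\dots}\Big[\frac{c_3t^j}{j!}+\frac{c_5t^{j+2}}{(j+2)!}\Big].$$

As $c_5>-c_3$ and $t^2<21$, the terms with $j\ge9$ are positive, and

$$\tilde f(q-t)\ge\frac{\pi c_3t^3}9\Big[1-\frac{t^2}{20}+\frac{0.8\,t^6}{60480}\Big].$$

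The bracket is positive for $t^2\le20$, and exceeds $-0.05+0.1$ for $20\le t^2\le21$. ∎

## Local energy density

From now on lengths are in units of $b$. We keep the names $v,f,w,L$ for the rescaled quantities and set $u=b^2U$.

A configuration is an $L$-periodic counting measure $\mu$ on the line. For a kernel $F$, put $(\mu,\mu')_F=\int_{[0,L)}\mu(dx)\int_{\mathbb R}F(x-y)\mu'(dy)$. With $\nu=\mu-n\,dx$, define

$$W(\mu)=\tfrac12(\mu,\mu)_v-n\tilde f(0)N+\tfrac12n^2\tilde f(0)L=\tfrac12(\nu,\nu)_f+\tfrac12(\mu,\mu)_w\ge0.\tag{S1}$$

Up to an affine function of $N$, the operator $H/U$ equals

$$\mathcal H=-\frac1{2u}\Delta+W.$$

Let $E(N)$ be its ground-state energy. For any bounded symmetric potential the ground state is positive and unique, hence symmetric. Trial functions therefore need not be symmetrized.

Let $T(x)=\max(1-|x|,0)$, and define

$$M(x)=\int T(y-x)\,\mu(dy),\qquad Z(x)=\int T(y-x)e^{2\pi iy}\mu(dy),$$

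$$a(x)=(M(x)-n)^2+M(x)^2-|Z(x)|^2\ge0.$$

The density $a(x)$ depends only on the particles in $(x-1,x+1)$. It controls their number:

$$\mu([x,x+1])\le2\int_x^{x+1}M,\qquad \mu([x,x+1])^2\le8n^2+8\int_x^{x+1}a.\tag{S2}$$

We call $\mu$ *$\delta$-crystalline* on an interval $J$ if it agrees on $J$ with a configuration that has exactly $n$ particles within $\delta$ of each point of some lattice $\theta+\mathbb Z$, and no others.

**Lemma 2.**

*(a) There is $c_0>0$ such that $W(\mu)\ge c_0\int_0^La$.*

*(b) If $\mu=n\sum_j\delta_{y_j}$ with $y_{j+1}-y_j=1+e_j$ and $|e_j|\le\frac12$, then $W(\mu)\le C\sum e_j^2$, summed over one period.*

*(c) For $0<\delta\le\frac1{10}$ there is $\eta=\eta(\delta,|J|)>0$ such that $\int_{J+[-2,2]}a<\eta$ implies that $\mu$ is $\delta$-crystalline on $J$.*

*Proof.* (a) Let $h=T*T$. Then $\int_0^L(M^2-|Z|^2)=(\mu,\mu)_{2h\sin^2\pi x}\le C(\mu,\mu)_w$, and $\int_0^L(M-n)^2=(\nu,\nu)_h$. Compare $h$ with

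$$h_1(x)=\frac23\Big[\frac{\sin\pi x}{\pi x(1-x^2)}\Big]^2.$$

Both functions equal $2/3$ at $0$, equal $1/6$ with slope $\mp1/2$ at $\pm1$, and have double zeros at all other integers. Since $h$ is $C^2$ with compact support, $|h-h_1|\le Cw$.

The bracket in $h_1$ has Fourier transform $(1+\cos k)\mathbf 1_{|k|\le\pi}$. Hence $\int h_1=1=\int h$, and $\tilde h_1$ is supported in $[-2\pi,2\pi]$ and vanishes to fifth order at the edges. By Lemma 1, $\tilde h_1\le C\tilde f$. Therefore

$$(\nu,\nu)_h=(\nu,\nu)_{h_1}+(\mu,\mu)_{h-h_1}\le CW.$$

(b) Expand $v(y_{j+l}-y_j)$ to first order about $l$, using $|v''(x)|\le C|x|^{-8}$. Poisson summation gives $\sum_lv(l)=\sum_lf(l)=\tilde f(0)$, so the zeroth order cancels in Eq. (S1). This leaves $W=\text{const}\cdot\sum e_j+O(\sum e_j^2)$. The constant vanishes, because $W\ge0$ for small uniform strains of both signs.

(c) Take a sequence of configurations along which the integral tends to zero. Their masses are locally bounded in $J+(-3,3)$, so a subsequence converges vaguely. The limit has $a=0$ on $J+(-2,2)$, that is, $M=|Z|=n$. Then all its atoms in $(x-1,x+1)$ have the same phase $e^{2\pi iy}=Z(x)/n$. By continuity this phase does not depend on $x$, so the atoms lie on one lattice $\theta+\mathbb Z$. The condition $M=n$ gives each site mass $n$. Masses are integers, so all late members of the subsequence are $\delta$-crystalline on $J$. ∎

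## Replacement of a segment

For a normalized real wavefunction $\Psi$, define

$$\alpha[x,y]=\Big\langle\int_x^ya\Big\rangle,\qquad m=\max_x\alpha[x,x+1],\qquad \beta(p)=\alpha[p-2R,p+2R].$$

Here $R$ is a sufficiently large integer. Constants $K_R$ may depend on $R$, and constants $K_\ell$ on $R$ and $\ell$.

**Lemma 3.** *Let $\ell\ge R^7$ be an integer, $L\ge3\ell$, $u\ge64$, $p\in\mathbb R$ and $j\in\{0,\pm1\}$. Changing the configuration only in $[p-2,p+\ell+2]$, one can turn $\Psi$ into a mixture of states with particle numbers $N'$, whose averages $\langle\cdot\rangle'$ satisfy*

$$\langle\mathcal H\rangle'-\langle\mathcal H\rangle\le-c_0\,\alpha[p+3,p+\ell-3]+K_R[\beta(p)+\beta(p+\ell)]+(1+m)\big(CR^{-4}+K_\ell u^{-1/3}\big),\tag{S3}$$

$$\langle|N'-N-jn|\rangle'\le K_\ell\,(m+u^{-1/3}).\tag{S4}$$

*Proof.* Put $\xi=u^{-1/3}$. The construction has three steps.

1. *Read the phases at the two ends.* Multiply $\Psi$ by
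$$(2\pi\xi^2)^{-1}\exp\!\big[-(|z_--Z(p)|^2+|z_+-Z(p+\ell)|^2)/4\xi^2\big].$$
The square of this factor integrates to one over $z_\pm\in\mathbb C$. The outcomes $z_\pm$ are thus $Z(p)$ and $Z(p+\ell)$ plus independent Gaussian noise. Choose cut points $p_\pm$ with $p_\pm+\frac12\equiv\arg z_\pm/2\pi\pmod 1$, $|p_--p|\le\frac12$ and $|p_+-p_--\ell|\le\frac12$.

2. *Delete the particles between the cuts.* Take $\vartheta$ with bounded slope, such that $\cos\vartheta=1$ on $[p_-+\frac18,p_+-\frac18]$ and $\cos\vartheta=0$ outside $[p_--\frac18,p_++\frac18]$. For each subset $\mathcal D$ of particles, multiply by $\prod_{i\in\mathcal D}\cos\vartheta(x_i)\prod_{i\notin\mathcal D}\sin\vartheta(x_i)$. Replace the result by its $L^2$ norm in the variables of $\mathcal D$. Write $\mu=\mu_{\rm in}+\mu_{\rm out}$ for the deleted and retained particles.

3. *Insert a crystal.* Divide $[p_-,p_+]$ into $\ell+j$ equal intervals, and let $B_{\rm in}$ have $n$ particles at the center of each. Multiply by smooth normalized orbitals of width $\xi$ at these positions.

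*Kinetic energy.* Steps 1 and 2 use partitions of unity $\sum F^2=1$. For these, the IMS identity reads $\sum\|\nabla(F\Psi)\|^2=\|\nabla\Psi\|^2+\langle\sum|\nabla F|^2\rangle$. The last term is at most $C\xi^{-2}$ times the mean number of particles near the ends. Taking the $L^2$ norm does not increase the Dirichlet integral, by Cauchy–Schwarz, and step 3 adds $C\ell\xi^{-2}$. By Eq. (S2), the kinetic part of $\mathcal H$ grows by at most $K_\ell(1+m)/(u\xi^2)=K_\ell(1+m)\xi$.

*Potential energy.* The width of the orbitals changes the mean of $W$ by at most $K_\ell(1+m)\xi$, so it suffices to consider $\mu_{\rm out}+B_{\rm in}$. Define $B_{\rm out}$ on the complementary arc in the same way as $B_{\rm in}$, with the number of intervals equal to the integer nearest to its length. By Lemma 2(b), $B=B_{\rm in}+B_{\rm out}$ has $W(B)\le C/\ell$. Since $W$ is quadratic,

$$W(\mu_{\rm out}+B_{\rm in})-W(\mu)=W(B)-W(\mu_{\rm in}+B_{\rm out})-Q,\tag{S5}$$

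where $Q=(\mu_{\rm in}-B_{\rm in},\,\mu_{\rm out}-B_{\rm out})_v$. Lemma 2(a) gives $W(\mu_{\rm in}+B_{\rm out})\ge c_0\int_{p+3}^{p+\ell-3}a(\mu)$, which is the gain in Eq. (S3).

Let $Q_\pm$ be the contribution to $Q$ of pairs with both points within $R$ of $p_\pm$. All other pairs straddle a cut at distance at least $R-1$. By Eq. (S2), their mean contribution is at most $C(1+m)\sum_{d\ge R-1}d^{-5}\le C(1+m)R^{-4}$.

To bound $Q_-$, set $\delta=R^{-6}$ and distinguish three cases.

- Suppose $\mu$ is $\delta$-crystalline on $[p-R-2,p+R+2]$ and $|z_--Z(p)|\le\delta$. Then $z_-=ne^{2\pi i\theta}+O(\delta)$, so the cut lies midway between clusters, up to $O(\delta)$. Within $R$ of the cut, $\mu_{\rm in}-B_{\rm in}$ consists of $nR$ dipoles of length at most $C(\delta+R/\ell)$. Hence $|Q_-|\le CR^2(\delta+R/\ell)\le CR^{-4}$.
- Suppose $\mu$ is not $\delta$-crystalline there. Lemma 2(c) bounds $\int_{p-2R}^{p+2R}a$ from below, and Eq. (S2) then gives $|Q_-|\le K_R\int_{p-2R}^{p+2R}a$.
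- The noise exceeds $\delta$ with probability at most $C\xi^2/\delta^2$, independently of $\mu$. This case contributes at most $K_R(1+m)\xi^2$.

The same bounds hold for $Q_+$, which proves Eq. (S3).

*Particle number.* Suppose $\mu$ is $\delta$-crystalline on all of $[p-3,p+\ell+3]$ and both noises are below $\delta$. Then exactly $\ell$ clusters are deleted, and $N'=N+jn$. In every case $|N'-N-jn|\le n\ell+\mu([p-2,p+\ell+2])$. Estimating the two exceptional events as above gives Eq. (S4). ∎

## Operator inequality for defects

Place $\lfloor L\rfloor$ equally spaced points $x$, called cells, on the ring. Their spacing lies in $[1,1.1]$. Let $\chi(y)=\min\{1,(8-|y|)_+\}$, and let $\eta_1=\eta(\frac1{10},8)$ be the threshold of Lemma 2(c). Define

$$\varphi_x=\min\Big\{1,\ \frac1{\eta_1}\int_{x-6}^{x+6}a+\Big(\int\chi(y-x)^2\mu(dy)-32n-16\Big)_+\Big\}.$$

This Lipschitz function depends only on the particles in $[x-8,x+8]$, and has three properties.

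- If $\varphi_x<1$, then $\mu$ is $\frac1{10}$-crystalline on $[x-4,x+4]$.
- $\varphi_x\le C_1\int_{x-8}^{x+8}a$ for a constant $C_1\geq1$. This follows from Eq. (S2) and $2M\le2n+1+a$.
- $|\nabla\varphi_x|^2\le C$ almost everywhere, because $\int\chi^2d\mu$ is bounded wherever $\varphi_x<1$.

Set $\lambda=c_0/(34C_1)$ and $\Phi_S=\sum_{x\in S}\varphi_x$. Lemma 3 changes the particle number, so we let it vary at a small cost $\kappa$. For the target number $N$ of the theorem, define

$$G_S=\min_{N'}\Big[\inf\operatorname{spec}\,(\mathcal H-\lambda\Phi_S)\big|_{N'}+\kappa|N'-N|\Big].$$

**Lemma 4.** *There is $\kappa\in(0,\lambda/32n]$ such that, for all sufficiently large $u$ and $L$ and every $S$, a state attaining $G_S$ has $m\le1/(256C_1)$.*

*Proof.* Apply Lemma 3 with $j=0$ and $\ell\in\{2\Lambda,4\Lambda\}$, where $\Lambda\ge R^7$ is an integer. The replacement cannot lower the functional defining $G_S$.

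Only the $\varphi_x$ with $x\in[p-10,p+\ell+10]$ can change, and their new values are nonnegative. So $\lambda\langle\Phi_S\rangle$ decreases by at most

$$17\lambda C_1\,\alpha[p-18,p+\ell+18]=\tfrac{c_0}2\,\alpha[p-18,p+\ell+18].$$

Given $R$ and $\Lambda$, take $\kappa$ and $u^{-1/3}$ so small that the terms containing $K_\ell$ are below $R^{-4}(1+m)$. Equations (S3) and (S4) then give, for every $p$,

$$\alpha[p,p+\ell]\le K_R[\beta(p)+\beta(p+\ell)]+CR^{-4}(1+m).\tag{S6}$$

Let $\alpha[x_0,x_0+1]=m$. Since $\beta\le4Rm$, Eq. (S6) with $\ell=4\Lambda$ gives

$$\alpha[x_0-2\Lambda,x_0+2\Lambda]\le K_R(1+m),$$

with a constant independent of $\Lambda$. Now take $\ell=2\Lambda$ and average Eq. (S6) over $p\in[x_0-\frac32\Lambda,x_0-\frac12\Lambda]$. The left side is at least $m$. The average of each $\beta$ is at most $(4R/\Lambda)\,\alpha[x_0-2\Lambda,x_0+2\Lambda]$. Hence

$$m\le(1+m)\big(K_R/\Lambda+CR^{-4}\big).$$

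As $m$ is finite, choosing first $R$ and then $\Lambda$ large proves the claim. ∎

In the minimizing state $\langle\Phi_S\rangle\le16C_1m|S|\le|S|/16$. Using this state as a trial state for $G_\emptyset$ gives $G_S\ge G_\emptyset-\lambda|S|/16$.

Call a particle number $N'$ *nearly optimal* if

$$E(N')+\kappa|N'-N|\le G_\emptyset+\lambda/16.$$

For such $N'$ and nonempty $S$, the last two inequalities give

$$\mathcal H-E(N')\ge\lambda\big(\Phi_S-|S|/8\big).\tag{S7}$$

This becomes Eq. (3) once we show that $N$ itself is optimal.

## Peierls estimate in imaginary time

Fix a nearly optimal $N'$, with ground state $\Psi$. Consider the stationary reversible diffusion with generator $\frac12\Delta+\nabla\ln\Psi\cdot\nabla$. Its law at each time is $\Psi^2$, and its semigroup is conjugate to $e^{-tu(\mathcal H-E(N'))}$.

Let $\tau=u^{-1/2}$. A *block* $(x,i)$ is a cell together with a time interval $[i\tau,(i+1)\tau]$. It is *bad* if $\varphi_x=1$ at some time in that interval, and *good* otherwise.

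**Lemma 5.** *For large $u$, every finite set $\mathcal S$ of blocks is entirely bad with probability at most $\varepsilon^{|\mathcal S|}$, where $\varepsilon=e^{-c\sqrt u}$.*

*Proof.* In a bad block, either the time average of $\varphi_x$ is at least $\frac14$, or $\varphi_x$ oscillates by more than $\frac34$.

For the first alternative, apply the Feynman–Kac formula and Eq. (S7) in each time interval:

$$\mathbb E\exp\Big[u\lambda\sum_{(x,i)\in\mathcal S}\int_{i\tau}^{(i+1)\tau}\varphi_x\,dt\Big]\le e^{u\lambda\tau|\mathcal S|/8}.$$

By Markov's inequality, this alternative holds on all of $\mathcal S$ with probability at most $e^{-\lambda\sqrt u|\mathcal S|/8}$.

For the second, use the Lyons–Zheng decomposition [18]. It writes the increments of a Lipschitz function of a stationary reversible diffusion as the mean of the increments of two martingales. One is $\int\nabla\varphi_x\cdot d\mathbf B$, with $\mathbf B$ the driving Brownian motion. The other is the same integral for the time-reversed process. Hence one of the two moves by $+\frac38$ or by $-\frac38$ from its initial value in the block.

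Fix the time direction and the sign. Stop each block's martingale when it reaches that level, and add them over $\mathcal S$. Each particle enters a bounded number of the $\varphi_x$, so the sum has quadratic variation at most $C\tau|\mathcal S|$. By the exponential martingale inequality, it reaches $\frac38|\mathcal S|$ in modulus with probability at most $e^{-c|\mathcal S|/\tau}$.

There are five alternatives in all, and at least a fifth of the blocks share one of them. The probability in question is thus at most $5\cdot2^{|\mathcal S|}e^{-c\sqrt u|\mathcal S|}$. ∎

*Index of a good block.* Unroll the ring, and label the ordered positions $X_k(t)$, $k\in\mathbb Z$, continuously in time. If $\mu$ is $\frac1{10}$-crystalline on $[x-4,x+4]$, every gap in that window is either at most $\frac15$ or between $\frac45$ and $\frac65$. The long gaps occur at every $n$th label. Their common label modulo $n$ is the *index* of the cell.

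The index is constant in time within a good block, by continuity of the $X_k$. It agrees on good blocks sharing a side, since these share a time or a long gap. Translation by $L$ raises it by $N'$.

*Covered cells.* A *contour* $\Gamma$ is a connected component of bad blocks on the space-time cylinder, with diagonal neighbors counted as adjacent. At most $C^l$ connected sets of $l$ blocks contain a given block, so contours are almost surely finite. We say that $\Gamma$ *covers* the cells within $|\Gamma|$ steps of its intersection with the row $i=0$. Lemma 5 gives

$$\mathbb P(x\text{ is covered})\le\sum_{l\ge1}(2l+1)(C\varepsilon)^l\le C\varepsilon.\tag{S8}$$

Let $J$ be an interval of cells. A contour covers at most $3|\Gamma|$ cells. So if half of $J$ is covered, there are disjoint contours of total size at least $|J|/6$, each covering a cell of $J$. Summing over such families,

$$\mathbb P(\text{at least half of }J\text{ is covered})\le\varepsilon^{|J|/12}\prod_\Gamma\big(1+\varepsilon^{|\Gamma|/2}\big)\le\varepsilon^{|J|/12}e^{|J|},\tag{S9}$$

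where the product runs over the connected sets that would cover a cell of $J$.

**Lemma 6.** *All uncovered cells of the unrolled row $i=0$ are good and have the same index. In particular, every nearly optimal $N'$ is a multiple of $n$.*

*Proof.* If some cell is uncovered, every contour meeting the row has fewer than $\lfloor L\rfloor/2$ blocks, and so unrolls into finite sets. None of these contains or surrounds an uncovered cell.

The exterior boundary of a finite, diagonally connected subset of $\mathbb Z^2$ is connected through nearest neighbors [19]. For a contour, this boundary consists of good blocks. Walk along the row from one uncovered cell to another, following the exterior boundary of each contour encountered. This gives a path of good blocks, along which the index is constant.

By Eq. (S8), a given cell $x$ is uncovered with positive probability. Then $x$ and $x+L$ have the same index, so $n$ divides $N'$. ∎

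## Extraction of the single-particle gap

Let $N_*$ attain $G_\emptyset$. We first show that $N_*=N$.

Take $N/n$ equally spaced clusters, with orbitals of width $u^{-1/3}$. By Lemma 2(b), this trial state gives

$$E(N_*)\le E(N)\le C(\epsilon_0^2+u^{-1/3})L.$$

The ground state with $N_*$ particles is translation invariant, so Lemma 2(a) gives $m\le C(\epsilon_0^2+u^{-1/3})$.

Suppose $N_*\ne N$. By Lemma 6, $|N_*-N|\ge n$. Apply Lemma 3 with $j=\pm1$ directed toward $N$, a new value of $R$, and $\ell=R^7$. The functional defining $G_\emptyset$ changes by at most

$$-\kappa n+CR^{-4}+K_\ell(\epsilon_0^2+u^{-1/3}).$$

Choose $R$ large, and then $\epsilon_0$ and $1/u$ small. The change is then negative, which is impossible. Hence $N_*=N$ and $G_\emptyset=E(N)$, and Eq. (3) and the preceding section apply to $N$.

For $1\le j\le n-1$, Lemma 6 shows that $N\pm j$ is not nearly optimal. Thus

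$$E(N\pm j)-E(N)>\lambda/16-\kappa n\ge\lambda/32.$$

The affine function of $N$ relating $E$ to $E_0/U$ cancels in second differences. This proves (ii).

## Extraction of the string order and the soft mode

Given $s\in\mathbb Z_n$, call a label $k$ *regular* if either $k\equiv s$ and $r_k\ge\frac45$, or $k\not\equiv s$ and $r_k\le\frac15$. Let $D$ be the fraction of irregular labels, minimized over $s$.

At time zero, take for $s$ the common index of Lemma 6. Every particle within distance 1 of an uncovered cell is then regular. By Cauchy–Schwarz and Eqs. (S2) and (S8),

$$\langle D\rangle\le\frac1N\sum_x\mathbb E\big[\mu([x-1,x+1])\,\mathbf 1_{x\text{ covered}}\big]\le C\sqrt\varepsilon .$$

A group of $n$ regular labels has $s_i=s$, so $s_i\ne s$ in at most a fraction $nD$ of the groups. Hence $g_\sigma(d)\ge1-4n\langle D\rangle$ for every $d$, which proves (i).

Next let $\Theta(r)$ rise linearly from $0$ at $r=\frac15$ to $1$ at $r=\frac45$, and be constant otherwise. Define

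$$A=\exp\Big(\frac{2\pi i}{nL}\sum_{k=1}^NX_k\Big)\ \frac nN\sum_{k=1}^Ne^{2\pi ik/n}\,\Theta(r_k).$$

The relabeling $X_k\to X_{k+1}$ multiplies the two factors by $e^{2\pi i/n}$ and $e^{-2\pi i/n}$. So $A$ is a single-valued symmetric Lipschitz function on the ring. Translations show that $A\Psi$ has momentum $2\pi N/(nL)$, which is $2k_F/n$.

Since $|A|\ge1-nD$, we have $\langle|A|^2\rangle\ge\frac12$. Also $|\partial A/\partial X_k|\le C/L$, so

$$\langle A\Psi,(H-E_0)A\Psi\rangle=\frac1{2b^2}\langle|\nabla A|^2\rangle\le\frac CL.$$

The variational principle in this momentum sector proves (iv).

## Extraction of the one-body decay

Let $30\le x\le L/2$. By translation invariance,

$$g_1(x)=N\int_0^1dy\int dY\,\Psi(y,Y)\,\Psi(y+x,Y),$$

where $Y$ denotes the other $N-1$ coordinates. Let $J$ be the set of cells in $[6,x-5]$, and $J'$ the set of cells in $[x+6,L-5]$. Each contains at least $x/2$ cells.

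Call a configuration *typical* if, for some $s$, more than half of the cells of $J$ and more than half of those of $J'$ have $\frac1{10}$-crystalline windows with index $s$. By Lemma 6 and Eq. (S9), the probability $P_{\rm at}$ of an atypical configuration is at most $e^{-c\sqrt u\,x}$.

The configurations $(y,Y)$ and $(y+x,Y)$ cannot both be typical. If they were, some cell of $J$ and some cell of $J'$ would belong to the majorities of both. The two configurations coincide in the windows of these cells, so we can choose one long gap in each window. The number of particles between the two gaps would be a multiple of $n$ in both configurations. But these numbers differ by one.

Thus at least one factor in the integrand is always evaluated at an atypical configuration. Applying Cauchy–Schwarz twice, with Eq. (S2),

$$g_1(x)\le2\Big(\frac NL\Big)^{1/2}\big\langle\mu([0,1])^2\big\rangle^{1/4}P_{\rm at}^{1/4}\le e^{-c\sqrt u\,x}.$$

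Positivity of $g_1$ follows from $\Psi>0$. Restoring the unit of length gives (iii) and completes the proof of the theorem. ∎
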